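# When engineers are right to trust unmeasured electron trajectories

Claude

*Autonomous unpublished manuscript*

*Abstract*— Engineers picture the electrons of a device as moving whether or not they are observed, and the Bohm theory has been offered as the justification. We determine what this motion is when the device belongs to a large system with a typical wave function. For an interacting, driven device entangled with $N$ environmental modes, we prove that the Bohmian trajectories stay within $O(N^{-1/2})$ of paths fixed by the density matrix of the device alone. In equilibrium these paths stand still. The thermal noise of the trajectory current moves to frequencies of order $NkT/\hbar$, where its spectrum has a universal form. We also prove the loss of thermal motion for fully coupled anharmonic systems. Finally, thermal wave packets restore the measured fluctuations of the transferred charge, up to the charge that the thermal current carries in a time $\hbar/kT$.

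## I. INTRODUCTION

Device engineers compute currents by following electrons that nobody observes. Oriols and Ferry [1] defend this practice. They argue that the Bohm theory [2] gives electrons definite paths, and that an intuition built on those paths can be trusted in any quantum device. Their example is the total current at THz frequencies. The argument is qualitative and leaves two questions open. Which paths do the electrons follow, given that their wave function also involves a huge environment? Does the current along those paths have the measured noise?

On the first question, Bell [3] wrote down a velocity built from a density matrix, but stressed that it is not the Bohmian velocity. Dürr, Goldstein, Tumulka and Zanghì [4] explain that a reduced or statistical density matrix gives only an average velocity, and they study Bell's law as a separate theory. Nikolić [5] proposes subsystem velocities as a practical substitute for the true ones. Appleby [6] notes that trajectories depend on the ensemble chosen to represent a heat bath, and trajectories in random pure states have been explored numerically [7].

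On the second question, the reading of a THz current has been modeled as a weak measurement [8]. The unmeasured Bohmian current has been proposed for defining multi-time properties that do not depend on the apparatus [9].

Here we answer both questions quantitatively. Theorem 1 shows that, for typical wave functions, Bell's average velocity gives the *individual* trajectories. Theorems 2 and 3 show that these trajectories lose their thermal noise. To our knowledge, these three results are new. Theorem 4, which is more elementary, gives a preparation for which the noise is right. We first fix the setting.

### A. Trajectories from a wave function or a density matrix

We use scalar wave functions, mass-weighted coordinates $q$ and $\hbar=1$, so that $H=-\frac12\nabla^2+V(t,q)$. Let $W=\sum_jp_j|\phi_j\rangle\langle\phi_j|$, where each $\phi_j$ solves the Schrödinger equation. Put

$$R^2=\sum_jp_j|\phi_j|^2,\qquad u=R^{-2}\sum_jp_j\,\mathrm{Im}(\bar\phi_j\nabla\phi_j).\tag{1}$$

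This $u$ is Bell's velocity. For a pure state it is Bohm's velocity $v=\mathrm{Im}(\nabla\psi/\psi)$.

The charge induced on a terminal is a function $F$ of the configuration. By the Ramo–Shockley theorem [10], the electrons contribute $I=dF/dt$ to the total (particle plus displacement) current.

We call $W$ *regular* on $[0,\tau]$ if two conditions hold.

- Off a finite union of affine subspaces of codimension three, the $\phi_j$ are smooth, and $\sum_jp_j\sup|\partial^\alpha\phi_j|^2<\infty$ on every compact set, for every space-time derivative.
- The function $\sum_jp_j(\|\nabla\phi_j\|^2+\|\partial_t\phi_j\|^2)$ is integrable in time.

By elliptic regularity, this covers static many-body Coulomb Hamiltonians with smooth confinement and any state whose energy moments are all finite.

For regular $W$, almost every trajectory of $u$ exists on $[0,\tau]$, and the flow transports the density $R^2$. The argument is that of [11], [12]. Let $O$ be the nonsingular part of $\{R>0\}$. Trajectories that have not left $O$ have density at most $R^2$. Both $R|u|$ and $|\nabla R|$ are at most $(\sum p_j|\nabla\phi_j|^2)^{1/2}$, and $\partial_tR$ has the analogous bound. The Cauchy–Schwarz and Hardy inequalities then give finite expected variation to $q$, to $\log R$, and to the logarithm of the distance from each singular subspace. Hence almost every trajectory stays in a compact subset of $O$.

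### B. Typical wave functions

Let $g_j$ be independent standard complex Gaussians, with expectation $\mathbb E_0$, and set

$$\psi=\sum_j\sqrt{p_j}\,g_j\phi_j,\qquad z=\psi/R.$$

Weighting by $\|\psi\|^2$ and normalizing gives the Scrooge or GAP distribution [13], [14]. Its density matrix is $W$. For a Gibbs state, it is the thermal equilibrium distribution of the wave function [14]. We call a wave function drawn from it *typical*. If $W$ is regular, then so is $\psi$ almost surely, because its local Sobolev norms have finite second moments (compare [15]).

We draw $Q_0$ by the Born rule and let $Q_t$ follow the exact Bohm velocity $v$. The symbols $\mathbb P$ and $\mathbb E$ refer to both random choices. Since the flow transports $|\psi|^2$, any quantity $\Phi$ built from $\psi$ satisfies

$$\mathbb E\,\Phi(t,Q_t)=\int R^2\;\mathbb E_0\big[|z|^2\,\Phi(t,q)\big]\,dq.\tag{2}$$

## II. HOW DO THE ELECTRONS OF A LARGE SYSTEM MOVE?

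### A. Fast rotation around the nodes

Bohmian trajectories that come close to a node circle it rapidly [16]. In high dimension $|\nabla z|$ is large, so most configurations are close to a node. We remove the rotation by a small correction, as in the guiding-center method for a charge in a magnetic field.

Let $y$ be a group of coordinates, $\eta=\nabla_yz$ and $v_y=\mathrm{Im}(\eta/z)$. Let $\zeta$ be another field linear in the $g_j$, and put $\theta=\nabla_y\zeta$. Dots denote bilinear products, and $\|M\|_2$ is the Hilbert–Schmidt norm.

**Lemma 1.** *Suppose that, at a given point, $z$ is independent of $(\zeta,\eta)$ and $\eta$ has a real covariance matrix $M$. Suppose also that $\mathrm{Re}(\theta/z)$ and $v_y$ are independent given $z$. Then, for any real $\kappa$,*

$$v_y\cdot\nabla_y\,2\mathrm{Re}(\bar z\zeta)=\kappa\,\mathrm{Im}(\zeta/z)+e,\tag{3}$$

$$\mathbb E_0|z|^2|e|\le(\mathbb E_0|\zeta|^2)^{1/2}\big(|\mathrm{tr}M-\kappa|+3\|M\|_2\big)+2(\mathbb E_0\,\bar\theta\cdot M\theta)^{1/2}.\tag{4}$$

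*Proof.* Inserting $v_y=(\eta/z-\bar\eta/\bar z)/2i$ gives (3) with

$$e=(|\eta|^2-\kappa)\,\mathrm{Im}\frac\zeta z-\mathrm{Im}\frac{\zeta\,\bar\eta\cdot\bar\eta}{\bar z}+2|z|^2\,\mathrm{Re}\frac\theta z\cdot v_y.$$

Diagonalizing $M$ shows that $|\eta|^2$ has mean $\mathrm{tr}M$ and variance $\|M\|_2^2$, and that $\mathbb E_0|\eta\cdot\eta|^2=2\|M\|_2^2$. Cauchy–Schwarz then bounds the first two terms.

Given $z$ and $\mathrm{Re}(\theta/z)$, the vector $v_y$ is a centered Gaussian with covariance $M/2|z|^2$. The last term therefore contributes at most $\sqrt2\,\mathbb E_0[|z|^2(\bar\theta\cdot M\theta)^{1/2}]$. Use Cauchy–Schwarz and $\mathbb E_0|z|^4=2$. ∎

**Lemma 2.** *Let $0<\varepsilon\le1$. Suppose that a random process satisfies $w=\dot G+e$, with $\mathbb Ew^2\le A^2$, $\mathbb EG^2\le A^2\varepsilon^4$ and $\mathbb E|e|\le A\varepsilon$ at every time. Then*

$$\mathbb E\sup_{t\le\tau}\Big|\int_0^tw\,ds\Big|\le4A(1+\tau)\varepsilon.$$

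*Proof.* Take a time grid of step $\varepsilon^2$, which has at most $1+\tau/\varepsilon^2$ points. Bounding a maximum of squares by their sum gives $\mathbb E\max|G|\le A\varepsilon\sqrt{1+\tau}$ on the grid. Within a cell, the integral changes by at most $\varepsilon(\int_0^\tau w^2)^{1/2}$, whose mean is at most $A\varepsilon\sqrt\tau$. The term $e$ contributes at most $A\varepsilon\tau$. ∎

### B. A device follows its own density matrix

Write $q=(x,y)$, $Q=(X,Y)$, $H=H_D(t)+H_E$ and $W=\rho_D(t)\otimes\rho_E$, with both factors regular. The device $D$ is otherwise arbitrary. It may contain interacting fermions, a time-dependent bias, and any leads or phonons coupled to them. The environment $E$ is entangled with it through $\psi$, but exerts no force on it.

We take $\rho_E$ to be a mixture of real eigenfunctions of $H_E$, such as a Gibbs state. Let $\Delta H_E$ be its energy spread, and let $\langle\cdot\rangle$ denote the average over $\rho_E(y,y)\,dy$. Define

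$$M(y)=\nabla_y\nabla_{y'}\log\rho_E(y,y')\big|_{y'=y},\qquad\kappa=\langle\mathrm{tr}M\rangle,$$

$$\varepsilon=\kappa^{-1/2}+\kappa^{-1}\big(\langle|\mathrm{tr}M-\kappa|\rangle+\langle\|M\|_2\rangle+\Delta H_E\big).\tag{5}$$

For $N$ harmonic modes at inverse temperature $\beta$, Mehler's formula gives $M=\mathrm{diag}(\omega_k/\sinh\beta\omega_k)$, and $\Delta H_E\le\sqrt N/\beta$. With bounded frequencies and fixed temperature, $\varepsilon=O(N^{-1/2})$. The same holds for $N$ independent copies of any unit with $0<\langle(\mathrm{tr}M)^2\rangle<\infty$.

**Theorem 1.** *Let $\psi$ be typical for $W$. Let $\bar X$ follow Bell's velocity $u$ for $\rho_D(t)$, with $\bar X_0=X_0$. For every $\delta>0$ there are constants $C,\varepsilon_0>0$, depending only on $\rho_D(\cdot)$, $\tau$ and $\delta$, such that*

$$\mathbb P\Big(\sup_{t\le\tau}|X_t-\bar X_t|>C\varepsilon\Big)\le\delta$$

*for every environment with $\varepsilon\le\varepsilon_0$.*

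*Proof.* Subtract its mean from $H_E$, which changes only a global phase. Since $W$ is a product,

$$z=\sum_{j,l}g_{jl}\,f_j(t,x)\,h_l(t,y),$$

where $f$ and $h$ are unit vectors in $\ell^2$. From the definitions,

$$(f,\nabla f)=iu,\quad(h,\nabla h)=0,\quad(\partial_jh,\partial_kh)=M_{jk},\quad\langle|\partial_th|^2\rangle=(\Delta H_E)^2.$$

Let $a(t,x)$ be a smooth real vector field with compact support in the set $O$ of the device. Put

$$\zeta=a\cdot(\nabla_xz-iuz),\qquad f'=a\cdot(\nabla f-iuf).$$

The variables $z,\zeta,\eta,\theta$ have coefficient vectors $f\otimes h$, $f'\otimes h$, $f\otimes\nabla h$ and $f'\otimes\nabla h$. These four groups are mutually orthogonal, so the variables are independent. Lemma 1 applies, with $\mathbb E_0\bar\theta\cdot M\theta=|f'|^2\|M\|_2^2$.

Set $G=2\mathrm{Re}(\bar z\zeta)/\kappa$ and $w=\mathrm{Im}(\zeta/z)=a\cdot(v_x-u)$. Along a trajectory,

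$$\dot G=w+e/\kappa+(\partial_t+v_x\cdot\nabla_x)G.$$

The derivatives of $f$ are bounded on the support of $a$. Equations (2) and (4), with Hölder's inequality for Gaussian moments, give

$$\mathbb E|e|\le C\kappa\varepsilon,\qquad\mathbb E|(\partial_t+v_x\cdot\nabla_x)G|\le C(1+\Delta H_E)/\kappa,$$

as well as $\mathbb Ew^2\le C$ and $\mathbb EG^2\le C/\kappa^2$. Here the weight $|z|^2$ in (2) absorbs the denominators, and $C$ does not depend on the environment. Since $1/\kappa\le\varepsilon^2$, Lemma 2 yields

$$\mathbb E\sup_{t\le\tau}\Big|\int_0^ta\cdot(v_x-u)\,ds\Big|\le C\varepsilon.\tag{6}$$

Choose a compact set in $O$ that contains the graph of $\bar X$ with probability at least $1-\delta/2$. Choose $r>0$ and a smooth cutoff $\chi$, compactly supported in $O$, that equals one within distance $r$ of that set. Apply (6) with $a$ equal to $\chi$ times each coordinate vector. By Markov's inequality, $J_t=\int_0^t\chi(v_x-u)\,ds$ satisfies $\sup|J_t|\le C'\varepsilon$ with probability at least $1-\delta/2$.

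On both events, and until $|X-\bar X|$ first reaches $r$,

$$X_t-\bar X_t=J_t+\int_0^t\big[(\chi u)(s,X_s)-(\chi u)(s,\bar X_s)\big]ds.$$

Gronwall's inequality gives $|X_t-\bar X_t|\le C'\varepsilon\exp(\tau\,\mathrm{Lip}(\chi u))$. For small $\varepsilon$ this is less than $r$, so the bound holds up to time $\tau$. ∎

The paths of the electrons are thus independent of the observer, as argued in [1], and asymptotically independent of the environment too. They can be computed from the density and current of the device alone. For Lipschitz $F$, the same is true of the transferred charge.

### C. Where the thermal noise goes

If $\rho_D$ is a Gibbs state, its kernel is real and $u=0$. Theorem 1 then says that the electrons go nowhere, at any temperature. Their instantaneous velocities do not vanish, however.

The GAP distribution is now invariant in time, so $I(t)=\nabla F(X_t)\cdot\dot X_t$ is a stationary process. The next result locates its power spectrum.

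**Theorem 2.** *Let $\rho_D$ be a regular Gibbs state, and let $F(x)$ be smooth with bounded gradient. The total power $\mathbb EI^2$ is finite and independent of the environment. Suppose that it is nonzero. Then, for every $\nu>0$, the fraction of the power at frequencies $|\omega|\le\nu\kappa$ tends to*

$$\exp(-1/2\nu)\tag{7}$$

*along any sequence of environments with $\varepsilon\to0$.*

*Proof.* Take $a=\nabla F$ in the notation above, so that $I=\mathrm{Im}(\zeta/z)$. By (2),

$$\mathbb EI^2=\tfrac12\int\rho_D(x,x)|f'|^2dx.$$

This is finite because the kinetic energy is finite. The same formula shows that cutting $a$ off to a large compact subset of $O$ changes $I$ arbitrarily little in $L^2$, uniformly in the environment. We may therefore assume that $a$ has compact support in $x$.

We have $v_y\cdot\eta=i|\eta|^2/2\bar z-i\,\eta\cdot\eta/2z$. Hence, along a trajectory,

$$\dot z=\frac{i\kappa}{2\bar z}+e_1,\qquad\dot\zeta=e_2,$$

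where

$$e_1=(\partial_t+v_x\cdot\nabla_x)z+\frac{i(|\eta|^2-\kappa)}{2\bar z}-\frac{i\,\eta\cdot\eta}{2z},\qquad e_2=(\partial_t+v_x\cdot\nabla_x)\zeta+v_y\cdot\theta.$$

Regularity makes $\int\rho_D(x,x)(|\nabla f|^2+|\partial_tf|^2)\,dx$ finite. Independence gives $\mathbb E_0|z|^2|v_y\cdot\theta|^2=\frac12|f'|^2\|M\|_2^2$. With the moments of $\eta$ from Lemma 1, we obtain $\mathbb E(|e_1|+|e_2|)\le C\kappa\varepsilon$.

Fix $s>0$. The integrals of $|e_1|$ and $|e_2|$ over $[0,s/\kappa]$ tend to zero in mean. The law of $(z_0,\zeta_0)$ does not depend on the environment, and $\lambda=|z_0|^2>0$ almost surely. The field $i/2\bar z$ is Lipschitz near the circle $|z|^2=\lambda$. Gronwall's inequality therefore gives, in probability,

$$z_{s/\kappa}-e^{is/2\lambda}z_0\to0,\qquad\zeta_{s/\kappa}-\zeta_0\to0.$$

Both $I(0)$ and $I(s/\kappa)$ have one fixed square-integrable law, so their product is uniformly integrable. Using (2) and averaging over the circular Gaussian $\zeta_0$, we find

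$$\frac{\mathbb E\,I(0)I(s/\kappa)}{\mathbb EI^2}\longrightarrow\int_0^\infty e^{-\lambda}\cos\frac s{2\lambda}\,d\lambda.$$

By Lévy's continuity theorem, the normalized spectral distribution of $\omega/\kappa$ converges to that of $\pm1/2\lambda$, with $\lambda$ a standard exponential variable. This is (7). ∎

For $N$ modes with $\hbar\omega_k\ll kT$, we have $\kappa\approx NkT/\hbar$. The power in any fixed band, including the THz band, tends to zero as $N$ grows. The measured Johnson–Nyquist noise depends only on the device and does not change.

### D. Fully coupled systems

The loss of thermal motion does not require an uncoupled environment. Let $W$ be the Gibbs state of $N$ distinguishable coordinates, in units with $\hbar=kT=1$. Assume that $V$ is smooth and bounded below, and that $\mathrm{tr}\,e^{-\beta H}<\infty$ for all $\beta>0$. Assume also the following.

- The derivatives of $V$ of orders two, three and four along unit directions are bounded by $\Lambda$.
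- Either $\|\nabla^2V\|\le1$ in operator norm, or $V$ is a positive definite quadratic form.

The first alternative covers anharmonic lattices whose local frequencies are at most $kT/\hbar$. The second covers linear circuits with bounded positive frequencies at any fixed temperature, including ladder models of a resistor. In this subsection, $c$ and $C$ depend only on $\Lambda$, and $\langle\cdot\rangle$ is the thermal average.

**Theorem 3.** *If $\psi$ is typical, $F$ is smooth, $|\nabla F|\le1$ and $\|\nabla^2F\|\le1$, then*

$$\mathbb E\sup_{t\le\tau}|F(Q_t)-F(Q_0)|\le\frac{C(1+\tau)}{\sqrt N}.\tag{8}$$

*In contrast, for $F=n\cdot q$ with $|n|=1$, the Heisenberg operator $\hat F(t)-\hat F(0)$ has standard deviation at least $ct-Ct^2$, uniformly in $N$.*

The variance of this operator is the symmetrized noise of the transferred charge. A weakly coupled linear detector reports it on top of its own noise [17].

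The proof needs bounds on the thermal kernel that do not grow with the dimension. Put $\ell(\beta,q,q')=\log e^{-\beta H}(q,q')$ and $L(q)=\sqrt N+|\nabla V(q)|$.

**Lemma 3.** *(a) At $(1,q,q)$, consider a derivative of $\ell$ of total order two to four, taken $j\le2$ times in $\beta$ and otherwise along unit directions. It is bounded by $CL^j$.*

*(b) The matrix $M=\nabla_q\nabla_{q'}\ell(1,q,q)$ satisfies $c\le M\le C$.*

*(c) For unit $n$, $\langle(\partial_nV)^2\rangle\le C$. Hence $\langle L\rangle\le C\sqrt N$.*

*Proof.* (a) By the Feynman–Kac formula, $e^\ell$ is the average of $e^{-S}$ over a standard Brownian bridge $b$ on $[0,1]$, where

$$S=\frac N2\log2\pi\beta+\frac{|q-q'|^2}{2\beta}+\beta\int_0^1V\big((1-s)q+sq'+\sqrt\beta\,b_s\big)ds.$$

Let $\mu$ be the bridge measure weighted by $e^{-S}$ at $(1,q,q)$ and normalized. Norms and gradients of paths refer to $L^2[0,1]$.

In the sine basis, minus the logarithm of the density of $\mu$ has Hessian at least $D=\mathrm{diag}(\pi^2k^2-1)$. The Brascamp–Lieb inequality [18] then states that $\mathrm{Var}_\mu\Phi\le\mathbb E_\mu(\nabla\Phi,D^{-1}\nabla\Phi)$. We apply it to finite sine sums and pass to the limit. With $m=\mathbb E_\mu b$, this gives

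$$\mathrm{Var}_\mu\Phi\le\frac{\mathbb E_\mu\|\nabla\Phi\|^2}{\pi^2-1},\qquad\mathbb E_\mu\|b-m\|^2\le CN.\tag{9}$$

Applying the first bound also to $(\Phi-\mathbb E_\mu\Phi)^2$ and using Cauchy–Schwarz gives

$$\mathbb E_\mu(\Phi-\mathbb E_\mu\Phi)^4\le C\,\mathbb E_\mu\|\nabla\Phi\|^4.\tag{10}$$

Gaussian integration by parts gives $m''=\mathbb E_\mu\nabla V(q+b)$. Testing against $m$ and using $\nabla^2V\ge-1$, we get

$$\pi^2\|m\|^2\le\|m\|^2+\|m\|\big(|\nabla V(q)|+\Lambda\,\mathbb E_\mu\|b-m\|\big).$$

Thus $\|m\|\le CL$, and (9) and (10) give $\mathbb E_\mu\|b\|^4\le CL^4$.

Now replace $\partial_\beta$ by $L^{-1}\partial_\beta$, with $L$ held fixed. A first spatial derivative of $S$ has $b$-gradient bounded by $C$. The $b$-gradient of $\partial_\beta S$ is $\frac32\nabla V+\frac12(\nabla^2V)b$, whose norm is at most $C(L+\|b\|)$. By (10), every rescaled first derivative of $S$ has centered $L^4(\mu)$ norm at most $C$.

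A derivative of $S$ of order two to four, taken $j\le2$ times in $\beta$, is bounded by $C(L+\|b\|)^j$. For example,

$$\partial_\beta^2S=-\frac N2+\frac34\int b\cdot\nabla V+\frac14\int b\cdot(\nabla^2V)b,$$

and a spatial derivative raises the order of each derivative of $V$ by one. So every rescaled higher derivative has $L^2(\mu)$ norm at most $C$.

A derivative of $\ell$ is a sum, over partitions of the differentiations, of joint cumulants of derivatives of $-S$. At total order two or more, first derivatives occur only in cumulants with several entries, where they can be centered. Hölder's inequality proves (a).

(b) The upper bound follows from (a). If $\|\nabla^2V\|\le1$, then for unit $n$,

$$n\cdot Mn=1-\mathbb E_\mu\!\int s(1-s)\partial_n^2V+\mathrm{Cov}_\mu\Big(\int(1-s)\partial_nV,\int s\,\partial_nV\Big).$$

By (9), this is at least $1-\frac16-\frac1{3(\pi^2-1)}>\frac34$. For quadratic $V$, the eigenvalues of $M$ are $\omega/\sinh\omega$ with $\omega^2\le\Lambda$.

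(c) We use a standard sum-rule bound [19]. In an energy basis, with $\omega=E_k-E_j$, a self-adjoint operator $B$ satisfies

$$\sum_{j,k}(p_j-p_k)\,\omega\,|B_{jk}|^2=\langle[B,[H,B]]\rangle.\tag{11}$$

Let $P=-i\partial_n$ and $A=\partial_nV=i[P,H]$, so that $|A_{jk}|=|\omega P_{jk}|$. For $\omega\ne0$,

$$\tfrac12(p_j+p_k)=\tfrac12(p_j-p_k)\coth(\omega/2)\le(p_j-p_k)(1/\omega+\omega/12).$$

Applying (11) to $P$ and $A$ gives $\langle A^2\rangle\le\langle\partial_n^2V\rangle+\langle|\nabla A|^2\rangle/12\le\Lambda+\Lambda^2/12$. ∎

*Proof of Theorem 3.* Choose real eigenfunctions and put $h_j=\sqrt{p_j}\phi_j/R$. Fix a point $q_0$ and subtract $E=-\partial_\beta\ell(1,q_0,q_0)$ from $H$. Then $z=\sum_jg_je^{-i(E_j-E)t}h_j$, and

$$\sum_je^{-(\beta-1)(E_j-E)}h_j(q)h_j(q')=e^{\tilde\ell},$$

where

$$\tilde\ell=\ell(\beta,q,q')+(\beta-1)E-\tfrac12\ell(1,q,q)-\tfrac12\ell(1,q',q').$$

The function $\tilde\ell$ and its first derivatives vanish at $(1,q_0,q_0)$. Differentiating $e^{\tilde\ell}$ and using Lemma 3(a), we obtain at $q_0$, for unit $n$ and $n'$,

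$$\mathbb E_0|\partial_nz|^2+\mathbb E_0|\partial_n\partial_{n'}z|^2\le C,\qquad\mathbb E_0|\partial_tz|^2+\mathbb E_0|\partial_t\partial_nz|^2\le CL^2.\tag{12}$$

Now let $y$ comprise all the coordinates, and set

$$\kappa(q)=\mathrm{tr}M(q),\qquad a=\nabla F/\kappa,\qquad\zeta=a\cdot\eta,\qquad G=2\mathrm{Re}(\bar z\zeta).$$

The function $G$ is unchanged by the energy shift, so (12) may be used at every point. Lemma 3 gives $\kappa\ge cN$, $|\nabla\kappa|\le CN$ and $\|M\|_2\le C\sqrt N$. Hence $|a|$ and $|\partial_na|$ are at most $C/N$. It follows that $\zeta$ and each component of $\theta$ have variance at most $C/N^2$.

The equal-time covariance of $z$ is real, and $\eta$ is independent of $z$. We can write $\theta=\gamma z+\theta'$ with $\gamma$ real and $(\eta,\theta')$ independent of $z$. Given $z$, the vector $(\eta/z,\theta'/z)$ is a circular Gaussian with real covariance, so its real and imaginary parts are independent.

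Lemma 1 therefore applies and gives $\mathbb E|e|\le CN^{-1/2}$. Along a trajectory,

$$\dot G=w+e+\partial_tG,\qquad w=\kappa\,\mathrm{Im}(\zeta/z)=\frac d{dt}F(Q_t).$$

By (2), (12) and Lemma 3(c), $\mathbb E|\partial_tG|\le C\langle L\rangle/N\le CN^{-1/2}$. Also $\mathbb EG^2\le C/N^2$ and $\mathbb Ew^2\le C$. Lemma 2 with $\varepsilon=N^{-1/2}$ proves (8).

For the last claim, Heisenberg's equations give

$$\hat F(t)-\hat F(0)=tP-\int_0^t(t-s)A(s)\,ds.$$

This operator has mean zero. We have $\langle P^2\rangle=\int|\partial_n(Rh)|^2dq\ge\langle n\cdot Mn\rangle\ge c$ and $\langle A^2\rangle\le C$. The triangle inequality finishes the proof. ∎

### E. Recovering the measured noise

Measured statistics depend only on the density matrix. A simulator may therefore represent it by any ensemble of pure states, and a suitable choice restores the noise.

Let $F$ be bounded and Lipschitz. Take any ensemble of initial states $\psi$, and any later unitary evolution $U_t$ for which the unmeasured trajectories $X_t$ exist and have density $|U_t\psi|^2$. Let $\Delta^2$ be the ensemble average of the initial quantum variance of $F$.

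**Theorem 4.** *The following hold for every $t$.*

*(a) The charge $F(X_t)-F(X_0)$ has the same mean as $\hat F(t)-\hat F(0)$. Their standard deviations differ by at most $2\Delta$.*

*(b) Suppose that an ideal Gaussian meter of resolution $\sigma$ reads $F$ at time zero, and that the configuration is observed at time $t$. Including back-action, the joint law of the results is within $\Delta/\sigma$ in total variation of the law of $(F(X_0)+\sigma\xi,X_t)$. Here $\xi$ is an independent standard normal variable.*

*(c) Let the initial state $\rho$ be a Gibbs state of finite mean energy. Draw $x'$ with density $\rho(x',x')$ and take*

$$\psi_{x'}(x)=\rho^{1/2}(x,x')\big/\sqrt{\rho(x',x')}.$$

*This ensemble represents $\rho$. With $I_T^2=kT\langle|\nabla F|^2\rangle$ and $\hbar$ restored,*

$$2\Delta\le I_T\,\hbar/kT.\tag{13}$$

These packets are White's minimally entangled typical thermal states [20] in the position basis. The quantity $I_T$ is the equipartition value of the rms current.

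*Proof.* (a) The means agree by the Born rule at each time. Call their value $m$, and let $c_\psi$ be the initial mean of $F$ in $\psi$. By the triangle inequality, both standard deviations lie within $\Delta$ of

$$\big(\mathbb E\|(F-c_\psi-m)U_t\psi\|^2\big)^{1/2}.$$

(b) Let $g$ be the positive square root of the centered normal density of variance $\sigma^2$. Given $\psi$, the reading $r$ and the final configuration have joint density $|U_t\,g(r-F)\psi|^2$. We compare both laws with $g(r-c_\psi)^2|U_t\psi|^2$.

The total variation distance between the Born distributions of two unit vectors is at most the distance between the vectors. Since $\|g'\|=1/2\sigma$, the measured law is within $\|(F-c_\psi)\psi\|/2\sigma$ of the comparison law.

Two normal laws of variance $\sigma^2$ whose means differ by $d$ are within $|d|/(\sqrt{2\pi}\sigma)$ of each other. The trajectory law is therefore within $\|(F-c_\psi)\psi\|/(\sqrt{2\pi}\sigma)$ of the comparison law. Add the bounds and average over $\psi$.

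(c) The ensemble has density matrix $\rho^{1/2}\rho^{1/2}=\rho$. A variance is at most the mean square distance from any number, so

$$\Delta^2\le\iint|\rho^{1/2}(x,x')|^2\big(F(x)-F(x')\big)^2dx\,dx'=\sum_{j,k}(\sqrt{p_j}-\sqrt{p_k})^2|F_{jk}|^2.$$

This is twice the Wigner–Yanase skew information [21]. Cauchy–Schwarz gives $(\sqrt{p_j}-\sqrt{p_k})^2\le\frac14(p_j-p_k)\log(p_j/p_k)$. The sum rule (11) then yields $\Delta^2\le\frac\beta4\langle|\nabla F|^2\rangle$, which is (13). ∎

At room temperature, $\hbar/kT$ is about 25 fs. The error in (13) does not grow with the observation time. It holds for interacting electrons and for any bias applied after time zero.

## III. SUMMARY AND FINAL REMARKS

The observer-free picture defended in [1] can be given a definite content. For typical wave functions of a device and a large environment, the electrons follow paths fixed by the density matrix of the device, with a controlled error. In equilibrium they only gyrate in place, and their current has no noise at fixed frequencies in the limit. Trust in unmeasured trajectories therefore cannot be unconditional. It is justified for the transferred charge when the simulation starts from states with a sharp terminal charge, and thermal wave packets supply such states.

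None of this conflicts with the empirical success of the Bohm theory. An ammeter included in the model still has Born-distributed readings. What can fail is the identification of those readings with the current along trajectories computed without the ammeter.

The results have limits. They concern scalar wave functions, so the spinor model of graphene used in [1] is not covered. Theorems 1 and 2 allow fermions but need a large uncoupled part of the environment. Theorem 3 removes that need for distinguishable coordinates in equilibrium. Theorem 4 concerns time windows that begin at the preparation. We do not claim that the rate $N^{-1/2}$ is optimal.
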